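\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\res}{\operatorname{res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\db}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Sharp rates of convergence for Julia polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the extremal polynomials of Julia, Keldysh and Lavrentiev approximate the conformal mapping of a domain with piecewise analytic boundary and no cusps. Let $\lambda\pi$ be the smallest exterior angle and $s=\lambda/(2-\lambda)$. For the polynomials extremal in the Smirnov space $E_p$, $p\in\N$, the uniform error is $O(n^{-\min\{s,(s+3)/2\}}\log n)$. Apart from a sequence of exceptional angles, the exponent is best possible, and for $\lambda\le3/2$ so is the logarithm. We also find the order of best approximation to the extremal function in $E_p$ for all $0<p<\infty$. These results improve the estimates of Pritsker and answer his question about their sharpness.

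\medskip\noindent{\bf 2020 MSC.} Primary 30C40, 30E10; Secondary 41A10, 41A25, 30C30.
\end{abstract}

\section{Julia's extremal problem and two sequences of polynomials}

Let $G$ be a Jordan domain with rectifiable boundary $L$, and fix $\zeta\in G$. Let $\phi$ map $G$ conformally onto a disk $\{|w|<R\}$, with $\phi(\zeta)=0$ and $\phi'(\zeta)=1$. We write
\[
\|g\|_p:=\Big(\int_L|g|^p\,|dz|\Big)^{1/p},\qquad 0<p<\infty,
\]
for the (quasi)norm of the Smirnov space $E_p(G)$, see \cite{Du}, and $\|\cdot\|_\infty$ for the sup norm on $\overline G$. By a theorem of Julia \cite{Ju}, the function
\[
f:=(\phi')^{1/p},\qquad f(\zeta)=1,
\]
has the least norm among all $g\in E_p(G)$ with $g(\zeta)=1$.

Two sequences of polynomials come from this problem. Among the polynomials $P$ of degree at most $n$ with $P(\zeta)=1$, let $Q_{n,p}$ minimize $\|P\|_p$, and let $\tilde Q_{n,p}$ minimize $\|f-P\|_p$. If a minimizer is not unique, any one may be taken. The $Q_{n,p}$ are the Julia polynomials of Keldysh and Lavrentiev \cite{KL}, who proved that $\|f-Q_{n,p}\|_p\to0$ exactly when $G$ is a Smirnov domain. The $\tilde Q_{n,p}$ were studied by Pritsker \cite{Pr04}. For $p\in\N$, one approximates $\phi$ by the polynomials
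\[
J_{n,p}(z):=\int_\zeta^zQ_{n,p}^p(t)\,dt,\qquad \tilde J_{n,p}(z):=\int_\zeta^z\tilde Q_{n,p}^p(t)\,dt .
\]
The two constructions coincide for $p=2$, where they give the Szeg\H{o} kernel method. The Fej\'er--Riesz inequality \cite[Theorem 3.13]{Du} states that the integral of $|F|^q$, $F\in H^q$, along a diameter is at most half of its integral over the circle. As in \cite{Pr04}, it gives
\begin{equation}\label{FR}
\|\phi-\tilde J_{n,p}\|_\infty\le\tfrac12\|\phi'-\tilde Q_{n,p}^p\|_1 .
\end{equation}

From now on, $L$ is analytic except at the corners $z_1,\dots,z_m$. At $z_j$, two analytic arcs meet with exterior angle $\lambda_j\pi$, where $0<\lambda_j<2$. Thus cusps are excluded, as they are in the proof of the theorem quoted next. Put
\[
\lambda:=\min_j\lambda_j,\qquad s:=\frac{\lambda}{2-\lambda}.
\]
The main result of \cite{Pr04} (Theorem 2.1 there) can be written as follows.

\medskip\noindent{\bf Theorem P} {\it For $n\ge2$,
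\begin{equation}\label{P1}
\|f-\tilde Q_{n,p}\|_p\le C\begin{cases}n^{-s/p},&1<p<\infty,\\ n^{-s}\log n,&p=1,\\ n^{-s/p+\lambda(1/p-1)},&\frac{1-\lambda}{2-\lambda}<p<1,\end{cases}
\end{equation}
and
\begin{equation}\label{P2}
\|\phi-\tilde J_{n,p}\|_\infty\le C\begin{cases}n^{-s}\log n,&p=1,\\ n^{-s/p},&p=2,3,\dots.\end{cases}
\end{equation}}

The exponent $s$ for $p=1$ cannot be improved in general, by Gaier's work on best uniform approximation of $\phi$ \cite{Ga92,Ga98}. Pritsker conjectured that the exponents in \eqref{P1} and \eqref{P2} are sharp for $p>1$ as well. The case $p=2$ appeared earlier in \cite{Pr03}, together with the better rate $n^{-s}$ on compact subsets of $G$. For comparison, the Bieberbach polynomials converge on $\overline G$ at the rate $n^{-s}\sqrt{\log n}$, by a theorem of Andrievskii and Gaier \cite{AG}. We know of no later improvement of Theorem P, and of no rate in domains with corners for the original polynomials $J_{n,p}$ with $p\neq2$.

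\section{Rates of convergence in domains with corners}

Our upper bounds hold for all the domains described above. For the lower bounds we assume that the largest interior angle satisfies
\begin{equation}\label{gen}
(2-\lambda)\pi\neq\frac{\pi}{1+kp},\qquad k=0,1,2,\dots.
\end{equation}
This is automatic if $\lambda<1$. Some condition of this kind is needed: if $p\in\N$ and $G$ is the petal of $\{|z^{1+kp}-1|<1\}$ containing $\zeta=1$, then $f(z)=z^k$. The constants $C_i>0$ below do not depend on $n$.

\begin{theorem}\label{T1}
For every $0<p<\infty$,
\[
\|f-\tilde Q_{n,p}\|_p\le C_1\,n^{-s/p},\qquad n\in\N.
\]
If \eqref{gen} holds, then also $\|f-\tilde Q_{n,p}\|_p\ge C_2\,n^{-s/p}$ for $n\in\N$.
\end{theorem}

This removes the logarithm from \eqref{P1} for $p=1$. For $p<1$, it improves the exponent and lifts the restriction on $p$. For $p>1$, it confirms the conjectured sharpness of \eqref{P1} under \eqref{gen}.

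Our main result concerns the Julia polynomials themselves. The rate does not depend on $p$.

\begin{theorem}\label{T2}
Let $p\in\N$. For $n\ge2$,
\begin{equation}\label{main}
\|\phi-J_{n,p}\|_\infty\le C_3\begin{cases}n^{-s}\log n,&0<\lambda\le3/2,\\ n^{-(s+3)/2}\log n,&3/2<\lambda<2.\end{cases}
\end{equation}
Suppose in addition that \eqref{gen} holds. Then
\begin{equation}\label{low}
\|\phi-J_{n,p}\|_\infty\ge C_4\,n^{-s}\log n\qquad\text{for all large }n,
\end{equation}
and, if $\lambda>3/2$, the error is not $O(n^{-\tau})$ for any $\tau>(s+3)/2$.
\end{theorem}

Thus, under \eqref{gen}, the exact order is $n^{-s}\log n$ whenever one of the interior angles is at least $\pi/2$. For the Szeg\H{o} kernel method on an L-shaped domain, the bound $n^{-1/6}$ of \eqref{P2} is replaced by the exact order $n^{-1/3}\log n$. On a rectangle, $n^{-3/2}$ is replaced by the exact order $n^{-3}\log n$.

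The logarithm arises at the corners. We shall prove, without assuming \eqref{gen}, that
\begin{equation}\label{corner}
\sum_{j=1}^m\Big(1-\frac{J_{n,p}(z_j)}{\phi(z_j)}\Big)=2s\,\mu_n\log n+O(n^{-s}),\qquad \mu_n:=\frac{\|Q_{n,p}\|_p^p}{2\pi R}-1 .
\end{equation}

Since $\tilde J_{n,2}=J_{n,2}$, Theorem \ref{T2} improves \eqref{P2} for $p=2$. The other values of $p$ are covered by the next result.

\begin{theorem}\label{T3}
Let $n\ge2$. Then $\|\phi-\tilde J_{n,1}\|_\infty\le C_5\,n^{-s}$, and for $p=3,4,\dots$,
\[
\|\phi-\tilde J_{n,p}\|_\infty\le C_6\begin{cases}n^{-2s/p},&0<\lambda<1,\\ n^{-2/p}(\log n)^{1/p},&\lambda=1,\\ n^{-(s+1)/p},&1<\lambda<2.\end{cases}
\]
\end{theorem}

Hence the conjectured sharpness of \eqref{P2} fails for every integer $p\ge2$ and every domain of our class. We do not know whether the exponents in Theorem \ref{T3} are best possible for $p\ge3$, or whether the logarithm in \eqref{main} is needed for $\lambda>3/2$.

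The upper bound in Theorem \ref{T1} refines the scheme of \cite{AG,Pr03,Pr04}, which combines reflection, Cauchy's formula and polynomial kernels of Dzjadyk type \cite{ABD}. Two-sided estimates for the approximation of power functions in the area norm are due to Maymeskul, Saff and Stylianopoulos \cite{MSS}. The doubling of the exponent inside $G$ is a duality effect, as in \cite[Theorem 1.4]{Pr03} and in the Aubin--Nitsche argument of numerical analysis. To reach the boundary, we vary the extremal polynomial along rational vector fields vanishing at the corners, in the spirit of the Rellich--Pohozaev identities.

\section{Proofs}

\subsection{Notation and approximation near the corners}

After a dilation, $R=1$. We write $x\lesssim y$ if $x\le Cy$, and $x\asymp y$ if $x\lesssim y\lesssim x$. Here and below, $c$ and $C$ are positive constants independent of $n$ and of the variable points, and $n$ is large. Functions on $G$ are also regarded as functions of $w=\phi(z)$ in the unit disk $\D$, but a prime always means $d/dz$. Let $\T=\partial\D$. Set
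\[
\eps:=n^{-s},\quad a_j:=\phi(z_j),\quad d_j:=n^{-\lambda_j},\quad \gamma_j:=\frac{\lambda_j-1}{p(2-\lambda_j)},\quad d\omega:=\frac{|\phi'|\,|dz|}{2\pi}=\frac{|dw|}{2\pi}.
\]
If $z_j$ is a corner nearest to $z$, we put
\[
\rho(z):=|z-z_j|,\qquad N(z):=n\rho(z)^{1/\lambda_j},\qquad h(z):=\min_i|\phi(z)-a_i| .
\]

Let $\Phi$ map $\Omega:=\overline\C\setminus\overline G$ conformally onto the exterior of $\D$, fixing $\infty$. By reflection, $\phi$ and $\Phi$ continue analytically to $\{\dist(z,L)<c\rho(z)\}$. A {\it lens domain} is a Jordan domain $\tilde G\supset G$ obtained by attaching a thin lens to each arc of $L$ between consecutive corners. Its boundary $\Gamma$ is piecewise smooth, passes through the corners, and satisfies $c\rho(t)\le\dist(t,L)\le c'\rho(t)$ for $t\in\Gamma$. We may take $c'$ as small as we wish. Then $\phi$ is univalent in $\tilde G$; cf.\ the proof of Theorem 2.1 in \cite{Pr04}.

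By Lehman's theorem \cite{Le}, $\phi'(z)$ and $\Phi'(z)$ are asymptotic at $z_j$ to nonzero multiples of $(z-z_j)^{1/(2-\lambda_j)-1}$ and $(z-z_j)^{1/\lambda_j-1}$. Together with reflection and Koebe's distortion theorem, this gives
\begin{equation}\label{geo}
|f|\asymp\rho^{\gamma_j},\qquad |f'/f|\lesssim1/\rho,\qquad h\asymp\rho|\phi'|,\qquad \big|1-|\phi|\big|\asymp|\phi'|\dist(z,L)
\end{equation}
in $\tilde G$, and
\begin{equation}\label{geo2}
n|\Phi'|\asymp N/\rho,\qquad n\log|\Phi|\asymp N\dist(z,L)/\rho
\end{equation}
in bounded parts of $\Omega$. In particular, $|\phi|-1$ is at most a small multiple of $h$ in $\tilde G$. Since $h\asymp(N/n)^{\lambda_j/(2-\lambda_j)}$ and $N\lesssim n$, we have
\begin{equation}\label{hN}
h\lesssim\eps N^s,\qquad\text{and hence}\qquad\int(1+N)^{-k}\,d\omega\lesssim\eps\quad\text{for }k>s .
\end{equation}
Fix an integer $l>\max_j|\gamma_j|$, and let $\Pi(z):=\prod_j(z-z_j)^l$. Then $|\Pi/f|\lesssim|z-z_j|^{l-\gamma_j}$ in $\tilde G$ for every $j$.

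Since $L$ has bounded rotation, its Faber polynomials $F_n$ are uniformly bounded on $\overline G$, see \cite{KP}. By the maximum principle, $|F_n-\Phi^n|\le C$ in $\Omega$. Let $K_n:=\overline G\cup\{z\in\Omega:|\Phi(z)|\le1+1/n\}$. For $t\in\Omega$, put $E_{n,t}:=F_n/F_n(t)$ if $|\Phi(t)|^n>2C$, and $E_{n,t}:=1$ otherwise. Then
\begin{equation}\label{Ent}
\deg E_{n,t}\le n,\qquad E_{n,t}(t)=1,\qquad |E_{n,t}|\lesssim|\Phi(t)|^{-n}\ \text{ on }K_n .
\end{equation}

\begin{lemma}\label{L1}
Fix $k\in\N$. For all $n\in\N$, all $j$ and all $t\in\C$, there is a polynomial $W$ of degree at most $n$ such that $W(t)=1$ and
\[
|W(z)|\lesssim\Big(\frac{d_j+|t-z_j|}{d_j+|z-z_j|}\Big)^k,\qquad z\in K_n .
\]
\end{lemma}

\noindent{\bf Proof.} For bounded $n$, take $W=1$. It suffices to treat $k=1$, since we can then take the $k$th power of the polynomial for $\lfloor n/k\rfloor$. Let $z_j=0$ and $d=d_j$. Choose $\xi$ on the exterior bisector at $0$, with $|\xi|/d$ a large constant. By \eqref{geo2}, we have $|F_n(\xi)-F_n(0)|\ge1$, and $|z-\xi|\asymp d+|z|$ on $K_n$. Also, $|F_n|\lesssim1$ on $K_n$ and on $\{|z|\le d\}$. By Schwarz's lemma, the polynomial
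\[
U(z):=\frac{\xi}{z}\,\frac{F_n(z)-F_n(0)}{F_n(\xi)-F_n(0)}
\]
satisfies $|U(z)|\lesssim d/(d+|z|)$ on $K_n$. As $U(\xi)=1$, we may take
\[
W(z):=\frac{\xi-t+(t-z)U(z)}{\xi-z}.
\]
\db

The next lemma controls the error relative to $f$, all the way into the corners.

\begin{lemma}\label{L2}
Fix $p>0$, $k\in\N$ and a lens domain $\tilde G$. Let $g$ be analytic in $\tilde G$, with $|g|\le1+N$. Then there is a polynomial $P$ of degree less than $n$ such that $r:=P/f-g$ satisfies
\[
r(\zeta)=0,\qquad |r|+\rho|r'|\lesssim(1+N)^{-k}\quad\text{on }\overline G\setminus\{z_1,\dots,z_m\}.
\]
The constant does not depend on $g$.
\end{lemma}

\noindent{\bf Proof.} Shrinking $\tilde G$, we may assume that $g$ is analytic on $\Gamma$ away from the corners. Let $q>2l$ be a large integer. Let $\xi_j$ lie on the exterior bisector at distance $d_j$ from $z_j$, and put
\[
\chi(z):=\prod_j\Big[1-\Big(\frac{z_j-\xi_j}{z-\xi_j}\Big)^q\Big]^q,\qquad e_j(z):=1+\frac{|z-z_j|}{d_j}.
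\]
In $\tilde G$ we have $|z-\xi_j|\asymp d_je_j(z)$. Hence $|\chi|\lesssim\min\{1,|z-z_j|/d_j\}^q$ for every $j$, and $|1-\chi|\lesssim\sum_je_j^{-q}$.

Let $t\in\Gamma$ have the nearest corner $z_j$. Let $W_t$ be the product of $E_{\lfloor n/3\rfloor,t}$ and the polynomial of Lemma \ref{L1} for the degree $\lfloor n/3\rfloor$ and the exponent $q$. Then $W_t(t)=1$, and $|W_t|\lesssim e^{-cN(t)}e_j^{-q}$ on $K_n$ by \eqref{geo2}. The function $F:=fg\chi/\Pi$ is continuous on the closure of $\tilde G$, and
\[
P(z):=\frac{\Pi(z)}{2\pi i}\int_\Gamma F(t)\,\frac{1-W_t(z)}{t-z}\,dt
\]
is a polynomial of degree less than $n$.

Suppose that $z$ lies within $c\rho(z')/(1+N(z'))$ of a point $z'\in\overline G$ other than a corner. If $c$ is small, then $z\in K_n\cap\tilde G$, and $|t-z|\gtrsim\rho(t)$ for $t\in\Gamma$. Cauchy's formula gives
\[
|fg\chi-P|(z)\lesssim|\Pi(z)|\int_\Gamma|F(t)W_t(z)|\frac{|dt|}{\rho(t)}\lesssim|\Pi(z)|\sum_jd_j^{\gamma_j-l}e_j(z)^{-q}.
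\]
Therefore $|r|\lesssim(1+N)\sum_je_j^{2l-q}$ at $z$. Since $e_j\gtrsim(1+N)^\lambda$ for every $j$, we get $|r|\lesssim(1+N)^{-k-1}$ if $q$ is large. Cauchy's estimate now gives the bound for $r'(z')$.

Finally, $r(\zeta)=O(n^{-k})$. We arrange $r(\zeta)=0$ by subtracting $r(\zeta)P^*/P^*(\zeta)$ from $P$, where $P^*$ is the polynomial just constructed for $g=1$. This preserves the estimates, because $N\lesssim n$. \db

From now on, $P_n=f(1+r_n)$ denotes the polynomial of Lemma \ref{L2} for $g=1$, with $k$ as large as needed.

\subsection{Best approximation in $E_p(G)$}

\begin{lemma}\label{L3}
Let $A(x)=x^p$ or $A(x)=x^2(1+x)^{p-2}$, and assume \eqref{gen}. Then
\[
\int A(|P/f-1|)\,d\omega\gtrsim\eps
\]
for all polynomials $P$ of degree at most $n$.
\end{lemma}

\noindent{\bf Proof.} Suppose that the integral is $o(\eps)$ for some polynomials $P$, along a sequence $n\to\infty$. Put $u:=P/f-1\in H^p(\D)$. Let $z_j=0$ be a corner with $\lambda_j=\lambda$, and write $d=d_j$, $\gamma=\gamma_j$. Then $\eps=d^{p\gamma+1}$, and \eqref{gen} says that $\gamma$ is not a nonnegative integer.

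For each $\eta>0$ we have $x^p\le\eta+C_\eta A(x)$. Majorizing $|u|^p$ by its Poisson integral, we obtain
\[
|u(z)|^p\le\eta+\frac{o(\eps)}{1-|\phi(z)|}.
\]
If $x$ is fixed in the open sector tangent to $G$ at $0$, then $1-|\phi(dx)|\asymp\eps$, so that $u(dx)\to0$. Hence $T_n(x):=d^{-\gamma}P(dx)$ converges in this sector to a nonzero multiple of $x^\gamma$.

Since $|P|^p\lesssim|\phi'|(1+A(|u|))$, we also have
\[
\int_L|P|^p(1+|z|/d)^{-kp}\,|dz|\lesssim\eps
\]
for large $k$. Let $\xi_+\in\Omega$ and $\xi_-\in G$ lie on the bisector at distance $2d$ from $0$. Near $L$, on either side, analytic functions continuous up to $L$ obey $|F(z)|^p\lesssim\|F\|_p^p/\dist(z,L)$, by Poisson majorization and Koebe's theorem. Apply this to $P\cdot(d/(z-\xi_+))^k$ in $G$, and to $P\Phi^{-n}\cdot(d/(z-\xi_-))^k$ in $\Omega$. It follows that
\[
|T_n(x)|^p\lesssim\frac{d}{\dist(dx,L)},\qquad|x|=1 .
\]
The curve $L$ crosses $\{|z|=d\}$ almost orthogonally at two points, so the integrals of $\log^+|T_n|$ over $\T$ are bounded. Thus $\{T_n\}$ is a normal family in $\D$, and $x^\gamma$ extends analytically to $\D$. This is a contradiction. \db

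\noindent{\bf Proof of Theorem \ref{T1}.} Since $P_n(\zeta)=1$, Lemma \ref{L2} and \eqref{hN} give
\[
\|f-\tilde Q_{n,p}\|_p^p\le\|f-P_n\|_p^p=2\pi\int|r_n|^p\,d\omega\lesssim\eps .
\]
The lower bound is Lemma \ref{L3} with $A(x)=x^p$. It extends to small $n$ by monotonicity. \db

\subsection{Consequences of extremality}

Let $p\in\N$. We treat two cases together, writing
\[
v:=Q/f,\qquad u:=v-1,\qquad D:=Q-P_n=f\,(u-r_n).
\]
In {\it Case J}, we take $p\ge1$ and
\[
Q=Q_{n,p},\quad \E=|v|^p-1-p\Re u,\quad\sigma=|v|^{p-2}\bar v-1,\quad A(x)=x^2(1+x)^{p-2}.
\]
In {\it Case B}, we take $p\ge3$ and
\[
Q=\tilde Q_{n,p},\quad\E=|u|^p,\quad\sigma=|u|^{p-2}\bar u,\quad A(x)=x^p .
\]
In both cases $\E$ is subharmonic, $d\E=p\Re(\sigma\,du)$, and $0\le\E\lesssim A(|u|)$. The function $A$ is convex and increasing, $A(2x)\lesssim A(x)$, and $|\sigma|\lesssim A(|u|)/|u|$. Since $A(x)/x$ increases,
\begin{equation}\label{young}
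|\sigma|\,y\lesssim A(|u|)+A(y),\qquad y\ge0 .
\end{equation}

We claim that
\begin{equation}\label{energy}
\int A(|u|)\,d\omega\lesssim\eps,\qquad\int_0^1A(|u(ra)|)\,dr\lesssim\eps\quad(a\in\T).
\end{equation}
In Case B, this follows from Theorem \ref{T1} and the Fej\'er--Riesz inequality. In Case J,
\[
\mu_n=\int\E\,d\omega\le\int|1+r_n|^p\,d\omega-1\lesssim\eps .
\]
If $p\ge2$, then $\E\asymp A(|u|)\asymp|u|^2+|u|^p$, and \eqref{energy} follows in the same way. If $p=1$, write $v=g_1g_2^2$, where $g_1$ is a finite Blaschke product, $g_2\in H^2$, and $g_1(0),g_2(0)>0$. Then $g_1(0)g_2(0)^2=1$ and $1\le g_2(0)^2\le\int|g_2|^2d\omega=1+\mu_n$. Hence
\[
\int|g_2-1|^2\,d\omega\le\mu_n,\qquad\int|g_1-1|^2\,d\omega\le2\mu_n .
\]
As $A(|u|)\lesssim|g_1-1|^2+|g_2-1|^2$ pointwise, we again obtain \eqref{energy}. This argument also shows that $\int A(|u|)\,d\omega\lesssim\mu_n$ in Case J. By Lemma \ref{L3},
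\begin{equation}\label{mu}
\mu_n\asymp\eps\qquad\text{if \eqref{gen} holds.}
\end{equation}
Poisson's formula and Jensen's inequality give, in both cases,
\begin{equation}\label{point}
A(|u|)+A(|D/f|)\lesssim\frac{\eps}{1-|\phi|}\qquad\text{in }G .
\end{equation}

The first variation vanishes at $Q$. (This is legitimate for $p=1$ too, since $Q\ne0$ a.e.\ on $L$.) Together with $\int(P/f)\,d\omega=P(\zeta)$, this gives
\begin{equation}\label{EL}
\int\sigma\,\frac Pf\,d\omega=0\qquad\text{if }\deg P\le n,\ P(\zeta)=0 .
\end{equation}
Define
\[
\beta(t):=\int\frac{(z-\zeta)\,\sigma(z)}{f(z)\,(t-z)}\,d\omega(z),\qquad t\notin L.
\]
By \eqref{EL},
\begin{equation}\label{insert}
\beta(t)=\int\frac{(z-\zeta)\,\sigma(z)W(z)}{f(z)\,(t-z)}\,d\omega(z)\qquad\text{if }\deg W\le n,\ W(t)=1 .
\end{equation}
Near $L$ we also use the function
\[
b(t):=\frac{f(t)\phi(t)}{(t-\zeta)\phi'(t)}\,\beta(t).
\]

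\begin{lemma}\label{L4}
Let $N(t)\gtrsim1$.

{\rm(a)} If $t\in G$ and $\dist(t,L)\asymp\rho(t)$, then $\rho(t)^2|D'(t)\beta(t)|\lesssim\eps$.

{\rm(b)} In Case J, if $t\in\tilde G\setminus\overline G$ and $y=|\phi(t)|-1$, then
\[
|b(t)|\lesssim|\Phi(t)|^{-n/3}\big(\sqrt{\eps/y}+\eps/y\big).
\]
\end{lemma}

\noindent{\bf Proof.} Let $z_j$ be the corner nearest to $t$, and put $\chi_t(z):=(1+|z-z_j|/\rho(t))^{-k}$. We take $k$ so large that $\int\chi_t\,d\omega\lesssim h(t)$. Use Lemma \ref{L1} with the exponent $k+2l$ and with a degree that is at most $n/3$ and comparable to $\rho(t)^{-1/\lambda_j}$. Multiply the resulting polynomial by $\Pi/\Pi(t)$, and insert the product in \eqref{insert}. This gives
\begin{equation}\label{bl}
|f(t)\beta(t)|\lesssim\int\frac{|\sigma|\chi_t}{|z-t|}\,d\omega .
\end{equation}
If $t\in\Omega$, a further factor $E_{\lfloor n/3\rfloor,t}$ improves this bound by $|\Phi(t)|^{-n/3}$.

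(a) Let $M$ be the maximum of $|D/f|$ on $\{|z-t|\le\dist(t,L)/2\}$. Then $\rho(t)|D'(t)|\lesssim M|f(t)|$, and $A(M)\lesssim\eps/h(t)$ by \eqref{point}. By \eqref{bl}, \eqref{young} and the convexity of $A$,
\[
\rho(t)^2|D'(t)\beta(t)|\lesssim\int|\sigma|M\chi_t\,d\omega\lesssim\eps+A(M)\int\chi_t\,d\omega\lesssim\eps .
\]

(b) Splitting $L$ at $|z-t|=\rho(t)/2$, we find that
\[
\int\frac{\chi_t^2\,d\omega}{|z-t|^2}\lesssim\frac{|\phi'(t)|}{\dist(t,L)}.
\]
In Case J we have $|\sigma|\lesssim A(|u|)^{1/2}+A(|u|)$. So the integral in \eqref{bl} is at most a constant times
\[
\Big(\frac{\eps|\phi'(t)|}{\dist(t,L)}\Big)^{1/2}+\frac{\eps}{\dist(t,L)}.
\]
Divide by $|\phi'(t)|$ and use \eqref{geo}. \db

We need a local coordinate at a point $z_0\in L$ that is not a corner. Define $\xi=x+iy$ by $w=\phi(z_0)e^{i\xi}$, and put
\[
\ell:=c_0h(z_0),\qquad B:=\{|\xi|<8\ell\},\qquad B^\pm:=B\cap\{\pm y>0\}.
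\]
Here $c_0$ is a small fixed constant, chosen so that $\{|\xi|<16\ell\}$ corresponds to points $z$ for which $|z-z_0|/\rho(z_0)$ is small. Thus $B^+$ corresponds to a part of $G$, and $B^-$ to a part of $\Omega$. In $B$, the quantities $\rho$, $h$ and $N$ are comparable to their values at $z_0$.

The next lemma is the main step. It bounds derivatives of the error without the factor $n$ that a Bernstein inequality would cost.

\begin{lemma}\label{L5}
{\rm(a)} If $N(z_0)\ge1$, then $\displaystyle\iint_{B^+}\Delta\E\,dx\,dy\lesssim\eps/h(z_0)$.

{\rm(b)} If $t$ lies on the boundary $\Gamma$ of a fixed lens domain and $N(t)\ge1$, then $\rho(t)^2|D'(t)\beta(t)|\lesssim\eps$.
\end{lemma}

\noindent{\bf Proof.} {\it Step 1: two expressions for one integral.} Call a rational function $Z$ admissible if the following conditions hold with uniform constants:
\begin{itemize}
\item $Z(\zeta)=0$, and $|Z|\lesssim\rho$, $|Z'|\lesssim1$ on $L$;
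\item $Z$ has at most a simple pole at infinity, and a bounded number of finite poles;
\item each finite pole $t$ is simple, with $|t-\zeta|\asymp1$, $\dist(t,L)\asymp\rho(t)$, $N(t)\gtrsim1$ and $|\res_tZ|\lesssim\rho(t)^2$.
\end{itemize}
For such $Z$, consider
\[
I(Z):=\int\sigma Zu'\,d\omega .
\]
We have $u'=D'/f-(f'/f)(u-r_n)+r_n'$. The last two terms contribute $O(\eps)$ to $I(Z)$, by \eqref{geo}, \eqref{young}, \eqref{energy} and Lemma \ref{L2}. The function $ZD'/(z-\zeta)$ is the sum of its principal parts at the finite poles and a polynomial of degree at most $n-1$. Hence \eqref{EL} expresses $\int\sigma ZD'f^{-1}d\omega$ as a sum over the poles. Those in $G$ contribute $O(\eps)$, by Lemma \ref{L4}(a). Thus
\begin{equation}\label{I1}
I(Z)=-\sum_{t\in\Omega\cap\C}\frac{\res_tZ}{t-\zeta}\,D'(t)\beta(t)+O(\eps).
\end{equation}

Now regard $\eta:=Z\phi'/\phi$ as a function of $w=re^{i\theta}$. On $\T$ we have $\eta=Z\bar\nu|\phi'|$, where $\nu$ is the outward unit normal to $L$, and $|d\eta/dw|\lesssim1$ by \eqref{geo}. Since $d\E=p\Re(\sigma\,du)$,
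\begin{equation}\label{split}
p\Re(\sigma Zu')=\Re\eta\;\partial_r\E+\Im\eta\;\partial_\theta\E\qquad\text{a.e.\ on }\T .
\end{equation}
Let $\eta_0$ be the sum of the principal parts of $\eta$ in $\D$. The residue at a pole $w_0$ is $O((1-|w_0|)^2)$. The function $\eta(w)-\eta_0(w)+\overline{\eta_0(1/\bar w)}$ is analytic in $\D$. Its derivative is bounded, because $Z$ vanishes at the corners. This derivative is uniformly $O(1)$ on $\T$, and therefore in $\D$. Taking the real part, we see that the harmonic extension $U_Z$ of the boundary function $\Re(Z\bar\nu)|\phi'|$ satisfies $|\nabla U_Z|\lesssim1$ and $U_Z(a_j)=0$.

Integrate \eqref{split} over $\T$. We use Green's formula for the first term, and integration by parts for the second. As $\int\E\,d\omega\lesssim\eps$, the result is
\begin{equation}\label{I2}
p\Re I(Z)=\frac1{2\pi}\iint_\D U_Z\,\Delta\E+O(\eps).
\end{equation}
To justify this, remove small disks about the $a_j$. For fixed $n$, we have $\E+h|\nabla_w\E|=O(1+1/|\phi'|)$. Hence the extra boundary terms are $O(h+\rho)$, and they vanish in the limit. For $p=1$, remove also small disks about the finitely many zeros of $v$, near which $\E$ is Lipschitz.

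{\it Step 2: an outward field.} Since $L$ has no cusps, it carries a continuous unit field $e$ with $\Re(e\bar\nu)\ge c$. Its winding number is one, so $\arg(e/(z-\zeta))$ has a continuous branch on $L$. Approximate this branch uniformly by $\Im Y$, where $Y$ is a polynomial in $1/\Phi$. By Mergelyan's theorem, $e^Y$ is a uniform limit on $\overline\Omega$ of polynomials in $1/(z-\zeta)$. Take a close approximant, split its pole into simple poles different from $\zeta$, and multiply by $z-\zeta$. We obtain a fixed rational function $V$ whose finite poles are simple and lie in $G$. It has a simple pole at infinity and no zeros in $\overline\Omega$, and
\[
V(\zeta)=0,\qquad\Re(V\bar\nu)\ge c\quad\text{on }L .
\]

Fix a small $\tau_0>0$. Given $j$ and $0<\tau\le\tau_0$ with $\tau\gtrsim d_j$, put $\tau_j:=\tau$ and $\tau_i:=\tau_0$ for $i\neq j$. Define
\[
X(z):=\tau V(z)\Big(1+\sum_{i=1}^m\frac{\tau_iV(z_i)}{z-z_i}\Big)^{-1}=\tau V(z)\prod_{i=1}^m\frac{z-z_i}{z-t_i}.
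\]
By Rouch\'e's theorem, $t_i=z_i-\tau_iV(z_i)(1+O(\tau_0))$. The vector $-V(z_i)$ points strictly into $G$, so $t_i\in G$ and $\dist(t_i,L)\asymp\tau_i$. Hence $X$ is admissible, and
\begin{equation}\label{X}
|X(z)|\asymp\tau\prod_i\frac{|z-z_i|}{\tau_i+|z-z_i|}\qquad\text{on }L\cup\Gamma .
\end{equation}
On $L$ we have
\[
\frac{\tau}{X}=\frac1V+\sum_i\frac{\tau_i}{z-z_i}+O(\tau_0).
\]
Each $\Re(\nu/(z-z_i))$ is bounded on $L$, because the two arcs ending at $z_i$ have bounded curvature. So $\Re(\nu/X)\asymp1/\tau$ if $\tau_0$ is small, that is,
\begin{equation}\label{out}
\Re(X\bar\nu)\asymp|X|^2/\tau\qquad\text{on }L.
\end{equation}
Thus $U_X\ge0$. As $X$ has no finite poles in $\Omega$, \eqref{I1} and \eqref{I2} give
\begin{equation}\label{UX}
\iint_\D U_X\,\Delta\E\lesssim\eps .
\end{equation}

{\it Step 3.} For (a), let $z_j$ be nearest to $z_0$, and take $\tau=c\rho(z_0)$. By \eqref{X} and \eqref{out}, $U_X\gtrsim h(z_0)$ on the boundary arc $|x|<16\ell$. Hence $U_X\gtrsim h(z_0)$ in $B^+$. Now (a) follows from \eqref{UX} and the conformal invariance of the measure $\Delta\E\,dx\,dy$.

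For (b), let $z_j$ be nearest to $t$, take $\tau=c\rho(t)$, and put
\[
Z(z):=X(z)\,\frac{z-z_j}{z-t}\prod_{i\ne j}\frac{z-z_i}{z-\zeta_i}.
\]
Here the $\zeta_i$ are fixed distinct points of $G$, away from $\zeta$ and from the poles of $X$. Then $Z$ is admissible, and $|Z|\lesssim|X|^2/\tau$ on $L$. By \eqref{out}, $|U_Z|+|U_{iZ}|\lesssim U_X$. Apply \eqref{I2} to $Z$ and $iZ$, and use \eqref{UX}, to get $|I(Z)|\lesssim\eps$. The only finite pole of $Z$ in $\Omega$ is $t$, and $|\res_tZ|\asymp\rho(t)^2$. So (b) follows from \eqref{I1}. \db

\subsection{Uniform convergence of $J_{n,p}$}

Throughout this subsection we are in Case J. Taylor's formula for small $u$, and a direct estimate otherwise, give
\begin{equation}\label{lin}
\sigma=\tfrac p2\,\bar u+\big(\tfrac p2-1\big)u+\sigma_2,\qquad|\sigma_2|\lesssim A(|u|).
\end{equation}
Note that $\int\sigma v\,d\omega=\mu_n$. Applying \eqref{EL} to $P-P(\zeta)Q$, we get $\int\sigma Pf^{-1}d\omega=\mu_nP(\zeta)$ whenever $\deg P\le n$. By Lemma \ref{L2} and \eqref{young},
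\begin{equation}\label{dual}
\int\sigma g\,d\omega=\mu_n\,g(\zeta)+O(\eps)
\end{equation}
for every $g$ analytic in a fixed lens domain with $|g|\lesssim1+N$. As $\gamma_j>-1/2$, the product $\Pi_0(z):=\prod_j(z-z_j)^{\lceil\gamma_j\rceil}$ is a polynomial.

\begin{lemma}\label{L6}
{\rm(a)} If $w\in\D$ and $1-|w|\gtrsim\min_j|w-a_j|$, then $|u(w)|\lesssim\eps|w|/(1-|w|)$.

{\rm(b)} In $B^+$ we have $\frac p2\,u(\xi)=\overline{b(\bar\xi)}+O(\eps/y)$.
\end{lemma}

\noindent{\bf Proof.} Let $g_w:=\bar w\phi/(1-\bar w\phi)$. By \eqref{lin} and \eqref{energy},
\[
\int\sigma g_w\,d\omega=\tfrac p2\,\overline{u(w)}+O\Big(\frac{\eps|w|}{1-|w|}\Big).
\]
Under the hypothesis of (a), $|1-\bar w\phi|\gtrsim1-|w|$ in a sufficiently thin lens domain. So (a) follows from \eqref{dual}.

For (b), let $w$ correspond to $\xi$. Let $t$ be the point corresponding to $\bar\xi$, so that $\phi(t)=1/\bar w$, and let $z_j$ be its nearest corner. The function
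\[
\tilde g(z):=\frac{f(t)\phi(t)}{(t-\zeta)\phi'(t)}\cdot\frac{(z-\zeta)\,\Pi_0(z)}{f(z)\,\Pi_0(t)\,(t-z)}
\]
has the same principal part at $t$ as $g_w$, and $\int\sigma\tilde g\,d\omega=b(t)$ by \eqref{insert}. A disk $|z-t|\le c\rho(t)$ lies in $\tilde G$. In the rest of $\tilde G$, we have $|g_w|\lesssim1/h(t)$ by Koebe's theorem, and
\[
|\tilde g(z)|\lesssim\frac{(|z-z_j|/\rho(t))^{\lceil\gamma_j\rceil-\gamma_j}}{|\phi'(t)|\,(\rho(t)+|z-z_j|)}\lesssim\frac1{h(t)}.
\]
By the maximum principle in that disk, $|g_w-\tilde g|\lesssim1/h(t)\lesssim1/y$ in all of $\tilde G$. Now apply \eqref{dual} to $y(g_w-\tilde g)$, which vanishes at $\zeta$. \db

In the rest of this subsection, when working in $B$ we write $h=h(z_0)$, $N=N(z_0)$ and $\delta:=h/N$. We use the notation $F^*(\xi):=\overline{F(\bar\xi)}$. The function $\Theta:=\Phi^n$ is analytic in $B$, and $\Theta^*=1/\Theta$. By \eqref{geo} and \eqref{geo2},
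\begin{equation}\label{Theta}
e^{-Cy/\delta}\le|\Theta|\le e^{-cy/\delta}\qquad\text{in }B^+ .
\end{equation}
Lemmas \ref{L4}(b) and \ref{L6}(b) show that, if $N\ge1$,
\begin{equation}\label{crude}
|u|\lesssim\eps/y+\sqrt{\eps/y}\;e^{-cy/\delta}\qquad\text{in }B^+ .
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{T2}.} {\it The upper bound.} We have $|v^p-1-pu|\lesssim A(|u|)$ and $|u|\lesssim1+A(|u|)$. Hence \eqref{energy} gives, for $z_0\in L$ and $a=\phi(z_0)$,
\begin{equation}\label{radial}
\bar a\,(J_{n,p}-\phi)(z_0)=\int_0^1\big(v^p(ra)-1\big)\,dr=p\int_0^{1-\eps}u(ra)\,dr+O(\eps).
\end{equation}
By continuity and the maximum principle, it suffices to estimate this when $z_0$ is not a corner. If $N\le1$, then $h\lesssim\eps$, and Lemma \ref{L6}(a) gives the bound $O(\eps\log n)$.

Let $N\ge1$. The range $r\le e^{-\ell}$ contributes $O(\eps\log n)$ by the same lemma. So we may assume that $\ell>\eps$. We shall prove that
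\begin{equation}\label{goal}
\int_\eps^\ell|u(iy)|\,dy\lesssim\Big(\eps+\frac{\sqrt{\eps\delta}}N\Big)\log n .
\end{equation}
This implies \eqref{main}. Indeed, $\sqrt{\eps\delta}/N\lesssim\eps N^{(s-3)/2}$ by \eqref{hN}, while $1\le N\lesssim n$, and $s\le3$ means $\lambda\le3/2$.

By \eqref{crude}, the integral in \eqref{goal} is $O(\eps\log n+\sqrt{\eps\delta})$. This suffices unless
\begin{equation}\label{hard}
N\ge C_0\log n\qquad\text{and}\qquad\delta\ge C_0\eps,
\end{equation}
where $C_0$ is a large constant. We now assume \eqref{hard}.

By the Plemelj formula, the exterior boundary value of $b$ minus the interior one equals $\sigma$. Put
\[
\mathcal C(w):=\frac1{2\pi i}\int\frac{\Theta(w_1)\sigma_2(w_1)}{w-w_1}\,dw_1,
\]
where the integral is over the arc of $\T$ corresponding to the real diameter of $B$. This function has the jump $\Theta\sigma_2$, and $|\mathcal C|\lesssim\eps/|y|$ by \eqref{energy}. Define
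\[
S:=\begin{cases}\Theta b-\mathcal C&\text{in }B^-,\\ \Theta\big(b+\frac p2u^*+(\frac p2-1)u\big)-\mathcal C&\text{in }B^+ .\end{cases}
\]
Here $u=Q/f-1$ is analytic in all of $B$. By \eqref{lin}, $S$ has no jump. The densities are bounded on the arc, so the boundary values are attained locally in $L^2$. Hence $S$ is analytic in $B$.

We need only a rough bound for $S$. Since $\int|\sigma/f|\,d\omega\lesssim1$, we have $|\beta|\lesssim1/\dist(\cdot,L)$ in $G$. The same bound holds for $|\Phi^n\beta|$ in $\Omega$, by \eqref{insert} and \eqref{Ent}. By Cauchy's formula, it also holds for $|Q|$ in $G$ and for $|Q\Phi^{-n-1}|$ in $\Omega$. As $\rho(z_0)\ge n^{-2}$ and $\Theta u^*=(u/\Theta)^*$, it follows that $|S|\le n^C/|y|$. The maximum principle for $(\xi^2-49\ell^2)S(\xi)$ in $|\xi|\le7\ell$ then gives $|S|\le n^C$ in $|\xi|\le6\ell$.

Lemma \ref{L6}(b) now reads
\begin{equation}\label{amp}
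\tfrac p2\,u=\Theta S^*+O(\eps/y)\qquad\text{in }B^+ .
\end{equation}
The function $\frac2p\,\Theta^{-1}\,d(\Theta S^*)/d\xi$ is analytic and bounded by $n^C$ in $|\xi|\le4\ell$. Its Taylor polynomial $T$ of a suitable degree $\kappa\asymp\log n$ approximates it within $\eps$ in $|\xi|\le2\ell$. Here $\kappa$ does not depend on $C_0$. Differentiating \eqref{amp} by means of Cauchy's estimate, we get
\begin{equation}\label{der}
\frac{du}{d\xi}=\Theta T+O(\eps/y^2),\qquad|\xi|\le2\ell,\ y>0 .
\end{equation}

On the rectangle $|x|\le\ell$, $\delta\le y\le2\delta$, we have $|u|\le1/2$ by \eqref{point} and \eqref{hard}. Thus $\Delta\E=p^2|v|^{p-2}|du/d\xi|^2\asymp|du/d\xi|^2$ there. By Lemma \ref{L5}(a), there is $y_0\in[\delta,2\delta]$ such that
\[
\frac1{2\ell}\int_{-\ell}^\ell\Big|\frac{du}{d\xi}(x+iy_0)\Big|^2dx\lesssim\frac{\eps}{h^2\delta}.
\]
By \eqref{der} and \eqref{Theta}, the quadratic mean of $T$ over this segment is $O(M)$, where
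\[
M:=\delta^{-2}\big(\eps+\sqrt{\eps\delta}/N\big).
\]
Expansion in Legendre polynomials shows that the maximum of $|T|$ on the segment is at most $\kappa+1$ times this mean. The Bernstein--Walsh inequality for the segment then gives
\[
|T(iy)|\lesssim\kappa M\,e^{\kappa|y-y_0|/\ell}.
\]
By \eqref{hard}, $\kappa\delta/\ell$ is as small as we wish if $C_0$ is large. Therefore
\[
\Big|\frac{du}{d\xi}(iy)\Big|\lesssim\kappa Me^{-cy/\delta}+\eps/y^2,\qquad0<y\le\ell .
\]
Since $|u(i\ell)|\lesssim\eps/\ell$ by Lemma \ref{L6}(a), one integration yields
\[
|u(iy)|\lesssim\kappa M\delta e^{-cy/\delta}+\eps/y.
\]
A second integration proves \eqref{goal}, and hence \eqref{main}.

\medskip
{\it Proof of \eqref{corner} and \eqref{low}.} We first show that the error is concentrated at the corners, in the sense that
\begin{equation}\label{conc}
\int A(|u(z)|)\log\big(2+h(z)/\eps\big)\,d\omega(z)\lesssim\eps .
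\end{equation}
Let $z_0\in L$ be such that $q:=h/\eps$ exceeds a large constant. By \eqref{hN}, we have $N\gtrsim q^{1/s}$, and in particular $N\ge1$. Put $\alpha:=\min\{1/3,1/(2s)\}$ and $y_1:=\ell q^{-\alpha}$. Then $y_1/\delta\gtrsim q^\alpha$, so \eqref{crude} gives $|u(x+iy_1)|\lesssim q^{\alpha-1}$ for $|x|\le\ell$.

The function $\Xi:=|v|^{p/2-1}v-1$ satisfies $|\Xi|^2\asymp A(|u|)$ and $|\nabla\Xi|^2\lesssim\Delta\E$. Integrating along vertical segments and using Lemma \ref{L5}(a), we obtain
\[
\int_{-\ell}^\ell A(|u(x)|)\,dx\lesssim\int_{-\ell}^\ell|\Xi(x+iy_1)|^2dx+y_1\iint_{B^+}\Delta\E\lesssim\eps q^{2\alpha-1}+\eps q^{-\alpha}\lesssim\eps q^{-\alpha}.
\]
Each set $\{z\in L:2^i\le h(z)/\eps<2^{i+1}\}$ is covered by a bounded number of such arcs. Summing over large $i$, and using \eqref{energy} on the rest of $L$, we get \eqref{conc}.

Now take
\[
g:=\sum_{j=1}^m\log\frac1{1-(1-\eps)\bar a_j\phi}-\log\frac1\eps .
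\]
In a thin lens domain, $\bar a_j\phi-1$ stays outside a sector about the positive axis. So $g$ is analytic there, $|1-(1-\eps)\bar a_j\phi|\asymp\eps+|\phi-a_j|$, and
\[
|g(z)|\lesssim\log(2+h(z)/\eps)\lesssim1+N(z).
\]
We have $g(\zeta)=-s\log n$ and $\int ug\,d\omega=0$. Hence \eqref{lin}, \eqref{dual} and \eqref{conc} give
\[
\frac p2\int\bar ug\,d\omega=-s\mu_n\log n+O(\eps).
\]
On the other hand, by the power series expansion of $g$ and Lemma \ref{L6}(a),
\[
\int u\bar g\,d\omega=\sum_j\int_0^{1-\eps}u(ra_j)\,\frac{dr}r=\sum_j\int_0^{1-\eps}u(ra_j)\,dr+O(\eps).
\]
Summing \eqref{radial} over the corners, we arrive at \eqref{corner}. Together with \eqref{mu}, this proves \eqref{low}.

\medskip
{\it Sharpness for $\lambda>3/2$.} Suppose that $\|\phi-J_{n,p}\|_\infty=O(n^{-\tau})$ with $\tau>(s+3)/2$. Let $L_0\subset L$ be a finite union of closed arcs containing no corners. By the Bernstein--Walsh inequality, $(\phi-J_{n,p})\Phi^{-np-1}$ is uniformly bounded in the exterior part of a fixed neighborhood of $L_0$. It is $O(n^{-\tau})$ on $L$. The two constants theorem therefore gives
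\[
|\phi-J_{n,p}|\lesssim n^{-\tau(1-C/n)}\lesssim n^{-\tau}
\]
within distance $1/n$ of $L_0$. By Cauchy's estimate, $|v^p-1|\lesssim n^{1-\tau}$ on $L_0$. So, on each arc of $L_0$, $v$ is within $O(n^{1-\tau})$ of a single $p$th root of unity. This root is $1$, by \eqref{energy}. Hence $|D|\lesssim n^{1-\tau}$ on $L_0$.

Let $c_n:=(Q\Phi^{-n})(\infty)$. As $\deg P_n<n$, we have $c_n=(D\Phi^{-n})(\infty)$, so that
\[
\log|c_n|\le\frac1{2\pi}\int_L\log|D|\,|d\Phi| .
\]
The integral of $\log^+|D|$ is $O(1)$, since $\|D\|_1\lesssim1$ and $\log|\Phi'|$ is integrable against $|d\Phi|$. Taking $L\setminus L_0$ small, we obtain $|c_n|\lesssim n^{-\tau'}$ for some $\tau'>(s+1)/2$.

Let $R_n$ be the multiple of $(z-\zeta)\Pi_0F_{n-1-\deg\Pi_0}$ for which $(R_n\Phi^{-n})(\infty)=1$. Then $|R_n/f|\lesssim1$ on $L$, and $Q-c_nR_n$ competes in the extremal problem of degree $n-1$. For complex $e$ with $|e|\le1/4$,
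\[
|v+e|^p\le|v|^p+p\Re(|v|^{p-2}\bar ve)+C|e|^2|v|^p+C|e|\,\mathbf 1_{\{|v|<1/2\}} .
\]
Take $e=-c_nR_n/f$ and integrate against $\omega$. The linear term vanishes by extremality, and $\omega\{|v|<1/2\}\lesssim\eps$ by \eqref{energy}. Thus
\[
\mu_{n-1}-\mu_n\lesssim n^{-2\tau'}+n^{-\tau'-s}.
\]
Since $\mu_n\to0$ and $\tau'>(s+1)/2>1$, summation gives $\mu_n=o(n^{-s})$. This contradicts \eqref{mu}. \db

\subsection{Uniform convergence of $\tilde J_{n,p}$}

\noindent{\bf Proof of Theorem \ref{T3}.} For $p=1$, combine \eqref{FR} with Theorem \ref{T1}. Let $p\ge3$, so that we are in Case B. Define $H$ by
\[
\frac1H=\sum_j\Big[(1-\bar a_j\phi)^{-1}+(1-\bar a_j\phi)^{-1/2}\Big].
\]
The right side has real part at least $1/2$ in $G$, and its modulus is comparable to $1/h$ near the corners. Hence $H$ is analytic in a thin lens domain, and $|H|\asymp h$ up to its boundary $\Gamma$. On $L$ we have $\Re(1/H)\asymp h^{-1/2}$, so that $\Re H\asymp h^{3/2}$.

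We claim that
\begin{equation}\label{Db}
|D(t)\beta(t)|\lesssim\frac{\eps}{\rho(t)(1+N(t))},\qquad t\in\Gamma .
\end{equation}
The function $Y:=D\Phi^{-n-1}$ is analytic in $\Omega$ and vanishes at infinity, and $\|Y\|_p^p\lesssim\eps$. Also, $2\pi|\sigma/f|\,d\omega=|Q-f|^{p-1}|dz|$. Apply H\"older's inequality to Cauchy's formulas for $Y$ and $Y'$, and to \eqref{insert} with $W=E_{n,t}$. On $\Gamma$, this gives
\[
|Y|+\rho|Y'|\lesssim(\eps/\rho)^{1/p},\qquad|\Phi^n\beta|\lesssim(\eps/\rho)^{1-1/p}.
\]
So \eqref{Db} holds when $N(t)\le1$. When $N(t)\ge1$, we use the identity
\[
(n+1)\frac{\Phi'}{\Phi}\,D\beta=D'\beta-\Phi^{n+1}Y'\beta .
\]
Its right side is $O(\eps/\rho^2)$, by Lemma \ref{L5}(b) and the preceding bounds. Now \eqref{Db} follows from \eqref{geo2}.

Write $|u|^p=\sigma r_n+\sigma D/f$, and represent $HD/(z-\zeta)$ by its Cauchy integral over $\Gamma$. Since $\int_\Gamma(h/\rho)\,|dt|<\infty$, Fubini's theorem gives
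\[
\int H|u|^p\,d\omega=\int H\sigma r_n\,d\omega+\frac1{2\pi i}\int_\Gamma\frac{H(t)D(t)}{t-\zeta}\,\beta(t)\,dt .
\]
By \eqref{hN}, $|Hr_n|\lesssim\eps(1+N)^{s-k}$, so the first term is $O(\eps^2)$ by \eqref{young}. In the second term, we use \eqref{Db} and the variable $\theta=N/n$, for which $h\lesssim\theta^s$. Taking real parts, we find that
\[
\int h^{3/2}|u|^p\,d\omega\lesssim\eps^2+\eps\int_0^1\frac{\theta^{s-1}\,d\theta}{1+n\theta}\lesssim\eps_1:=\begin{cases}n^{-2s},&s<1,\\ n^{-2}\log n,&s=1,\\ n^{-s-1},&s>1.\end{cases}
\]
For $p\ge3$, the function $h^{-3/(2(p-1))}$ is integrable against $\omega$. So H\"older's inequality gives $\int|u|\,d\omega\lesssim\eps_1^{1/p}$. Finally, by \eqref{FR} and \eqref{energy},
\[
\|\phi-\tilde J_{n,p}\|_\infty\le\pi\int|v^p-1|\,d\omega\lesssim\int\big(|u|+|u|^p\big)\,d\omega\lesssim\eps_1^{1/p}+\eps\lesssim\eps_1^{1/p}.
\]
The three cases $s<1$, $s=1$ and $s>1$ correspond to $\lambda<1$, $\lambda=1$ and $\lambda>1$. \db

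\end{document}
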